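\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Square-Root Law for Online $k$-Frame Throughput\\ Maximization in Network Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-frame throughput maximization problem, a switch with a FIFO buffer of size $B$ receives frames of $k$ packets each, and a frame counts only if all of its packets are transmitted. The competitive ratio is known to be $\Theta(k)$ when the frames keep one common order. For traffic merged from $M$ streams, the known bounds were $\Omega(kM/B)$ and $O((kMB+M)^{k+1})$, both for deterministic algorithms. For arbitrary orders with at most $N$ arrivals per phase, a randomized bound of $O(k\sqrt N)$ was known in the model without a buffer.

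We determine the randomized ratio in both settings, up to a constant factor, for all $B\ge 2k$. With at most $N$ arrivals per phase it is $\Theta(\sqrt N)$, with no dependence on $k$. With $M$ streams it is $\Theta(1+\sqrt{kM/B})$. We also close the exponential gap for deterministic algorithms, up to a constant factor in the exponent, for all $B\ge3k$. Their optimal ratio is $2^{\Theta(1+\sqrt{kM/B})}$, up to a constant factor, if $M<4kB$, and $(M/kB)^{\Theta(k)}$ otherwise. Thus randomization gives an exponential improvement. The upper bounds allow arbitrary frame values. The same method improves the ratio for online set packing with capacity $c$ and overload $\nu$ from $O(k\sqrt\nu)$ to $O(k^{1/c}\sqrt\nu)$, which is optimal for $c\ge\log_2k$.
\end{abstract}

\section{Introduction}

A video frame is too large for one packet. It crosses the network in pieces, and it may be useless if one piece is missing. A congested switch, however, discards packets one at a time. If it spreads its losses over many frames, the link can be fully used while the receivers get nothing. The competitive analysis of discard policies for FIFO buffers goes back to Aiello et al.~\cite{AMRR}, and Goldwasser~\cite{Gol} surveys the area. In most of that work each packet has a value of its own.

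Kesselman et al.~\cite{KPS} brought dependencies into the model with the \emph{$k$-frame throughput maximization} problem ($k$-FTM). Every frame has $k$ packets, the buffer holds $B$ packets, and only frames that are transmitted entirely count. The competitive ratio is unbounded already for $k=2$~\cite{KPS}, so some restriction of the input is needed. Three restrictions have been studied.

The first requires the input to be \emph{order-respecting}: for every $j$, the $j$th packets of the frames arrive in the same order. Kawahara, Kobayashi and Miyazaki~\cite{KKM} improved the $O(k^2)$ bound of~\cite{KPS} to $O(k)$ for $B\ge2k$. They also proved a randomized lower bound of $k-1$, so randomization saves only a constant factor there. A common order is natural for one sender. A switch usually merges many senders, whose frames overtake each other freely.

The second restriction models this situation directly. In the \emph{max frame goodput} problem of Scalosub, Marbach and Liebeherr~\cite{SML}, the input is a merge of $M$ streams, each of which sends its frames one after another. They gave a deterministic $O((kMB+M)^{k+1})$-competitive algorithm and a deterministic lower bound of $\Omega(kM/B)$. To our knowledge, this exponential gap has not been narrowed.

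The third restriction allows any order but at most $N$ arrivals per phase, as in a switch with $N$ input ports. For a link without a buffer this is the \emph{online set packing} problem of Emek et al.~\cite{EHM}. They gave a randomized $k\sqrt N$-competitive algorithm, together with instances on which this bound is optimal up to polylogarithmic factors, and they asked what effect a buffer has.

\subsection{Our Results}

We settle the two models with many senders, provided that the buffer has room for a few frames.

(i) For inputs with at most $N$ arrivals per phase and $B\ge2k$, the optimal randomized ratio is $\Theta(\sqrt N)$ (Theorems~\ref{thm:rand} and~\ref{thm:randlb}). A buffer that holds two frames therefore removes the factor $k$ completely. The bound also improves on the $O(k)$ of~\cite{KKM} for order-respecting inputs with $N=o(k^2)$.

(ii) For $M$ streams and $B\ge2k$, the optimal randomized ratio is $\Theta(1+\sqrt{kM/B})$ (the same theorems). No bound on the bursts is assumed. This ratio is smaller than the deterministic \emph{lower} bound of~\cite{SML}.

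(iii) For $M$ streams and $B\ge3k$, the optimal deterministic ratio $R$ satisfies
\begin{align*}
\tfrac14\,2^{\frac12\sqrt{kM/B}}\ \le\ R\ &\le\ e^{11(1+\sqrt{kM/B})} &&\text{if } M<4kB,\\
\Big(\frac{M}{kB}\Big)^{k-1}\ \le\ R\ &\le\ \Big(\frac{41M}{kB}\Big)^{k} &&\text{if } M\ge4kB
\end{align*}
(Theorems~\ref{thm:det} and~\ref{thm:detlb}). In the first range, the deterministic ratio is exponential in the randomized one. With or without randomization, a constant ratio requires $B=\Omega(kM)$, and such a buffer suffices.

(iv) Online set packing with sets of size at most $k$, capacities at least $c$ and overload at most $\nu$ has a randomized $O(k^{1/c}\sqrt\nu)$-competitive algorithm (Theorem~\ref{thm:osp}). This is optimal for $c\ge\log_2k$.

Results (i) and (ii) come from an inequality that needs no restriction on the input. It shows that if the offline optimum obtains an $\alpha$ fraction of the value offered, then an online algorithm that knows $\alpha$ obtains an $\Omega(\alpha^2)$ fraction (Theorem~\ref{thm:quad}). This quadratic law is also tight.

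A buffer of size $\Omega(k)$ is necessary for (i) and (ii): if $B<k/2$, the ratios are at least $N$ and $M$, respectively (Theorem~\ref{thm:small}). We do not determine them for $k/2\le B<2k$. Our algorithms know the parameters of the input class, and we have not optimized the constants.

\subsection{Used Techniques}

Suppose that the traffic offered is at most $\nu$ times what the link can carry, and let $W$ be its total value. Serving a random $\Theta(1/\nu)$ fraction of the frames yields $\Omega(W/\nu)$. This is enough unless the optimum is larger than $W/\sqrt\nu$. In that case we have to find good frames among the others. The usual analysis of priority rules loses a factor $k$ at this point, since one frame can obstruct others on $k$ different occasions.

Our algorithm \textsc{Sample-and-Bid} ($SB$) makes a frame pay for each occasion. A frame starts with a credit equal to its value, and its packets bid for buffer space with this credit. After every $B$ phases a price is set, and every frame is charged this price for each packet it has just offered. Credit can be spent only once, so the sum of the prices is bounded in terms of $W$, independently of $k$. Prices are computed from all frames, whereas only a random sample is admitted to the buffer. The bids are therefore independent of the sample, and a second moment bound controls overflows.

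With streams there is a further difficulty. An unbounded number of frames can begin and end within $B$ phases, and each could be a fresh chance of an overflow. We let these frames reuse a bounded number of random coins.

The deterministic algorithm \textsc{Progress-First} ($PF$) prefers frames that are closer to completion. We analyze it with a potential in which the weight of a frame grows geometrically with its progress and decays geometrically with its rank among the open frames. Balancing the two rates gives the square root in the exponent. The matching adversary holds a knockout tournament among frames. It runs the tournament depth first, so that few streams are occupied at a time.

Several ingredients are known. The credit update is a local-ratio step~\cite{BE}. Sampling followed by alteration is a standard way to round sparse packing programs offline~\cite{BKNS,CQT}, and the factor $k^{1/c}$ is familiar from~\cite{BKNS}. Preferring advanced frames is the principle behind the algorithms of~\cite{SML,MS}. Repeated collisions among surviving frames are used in the deterministic lower bounds of~\cite{EHM,MS}. Hiding a good group among decoys is used in the randomized lower bounds of~\cite{EHM,KKM}.

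\subsection{Related Results}

For online set packing with general capacities, the bound of~\cite{EHM} is $O(k\sqrt\nu)$. Fraigniaud et al.~\cite{FHP} extended it to packing integer programs whose constraints arrive online, with the largest column sum in place of $k$. Mansour et al.~\cite{MPR} allowed a fraction of each frame to be lost, and also analyzed buffers under the assumption that the burst size is fixed. The random priority algorithm of~\cite{EHM} has the advantage over ours that it is distributed and needs no parameters.

Markovitch and Scalosub~\cite{MS} replaced the buffer by a requirement that each packet leave within $d$ steps. For bursts of size $N>2d$ they proved a deterministic lower bound of $\Omega(N^{k-1})$. Our result (i) carries over to their model and gives a randomized ratio of $O(\sqrt N)$ for $d\ge2k$; see the end of Sec.~\ref{sec:overview}.

\section{Model Description and Notation}

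A \emph{frame} $f$ has $k\ge2$ packets and a value $w(f)>0$. A packet reveals its frame and the value of that frame. We write $w(S)$ for the total value of a set $S$ of frames. Our upper bounds hold for arbitrary values, and our lower bounds use unit values.

Time is divided into \emph{phases} $0,1,2,\dots$, each made of an \emph{arrival subphase} and then a \emph{delivery subphase}. In the former, a finite sequence of packets is presented. An algorithm may \emph{accept} a packet to the tail of its queue, \emph{reject} it, or \emph{preempt} stored packets. At most $B$ packets may be stored. In the latter, the head of the queue, if there is one, is transmitted. Rejected and preempted packets are \emph{dropped}. A frame is \emph{valid} as long as none of its packets has been dropped, and \emph{completed} when all have been transmitted.

An input $\sigma$ contains all the packets of finitely many frames. The gain $V_{ALG}(\sigma)$ is the value of the frames completed by $ALG$, and $OPT$ denotes an optimal offline algorithm. We call $ALG$ \emph{$R$-competitive} if $\E[V_{ALG}(\sigma)]\ge V_{OPT}(\sigma)/R$ for every $\sigma$ in the class considered. The adversary is oblivious. Our lower bound instances can be repeated, so an additive constant would not change the results. They also apply to algorithms that see a whole arrival subphase before deciding.

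An input is \emph{$N$-bounded} if at most $N$ packets arrive in each phase. It is an \emph{$M$-stream input} if its frames are divided into $M$ sequences, called streams, and all packets of a frame are presented before any packet of the next frame of its stream. A stream may deliver any number of packets and frames in one phase. A frame is \emph{open} from its first packet until its last one, and \emph{closed} afterwards. The only property of $M$-stream inputs used in our upper bounds is that at most $M$ frames are open at any moment.

\begin{LMA}\label{lem:basic}
The following hold for every algorithm.
(a) A packet that arrives in phase $t$ is transmitted or dropped by phase $t+B-1$.
(b) Among the packets that arrive in $\ell$ consecutive phases, at most $\ell+B-1$ are still not dropped just after the last of these arrival subphases.
\end{LMA}
\begin{proof}
An accepted packet has at most $B-1$ packets in front of it, and each delivery moves it forward. This gives (a). For (b), at most $\ell-1$ of the packets have been transmitted and at most $B$ are stored.
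\end{proof}

\section{Upper Bound for Randomized Algorithms}

We assume $B\ge2k$ in Secs.~\ref{sec:alg}--\ref{sec:analysis}.

\subsection{Algorithm}\label{sec:alg}

\emph{Window} $u$ consists of the phases $uB,\dots,(u+1)B-1$. Let $n_u(f)$ be the number of packets of $f$ that arrive in window $u$. A frame is \emph{short} if all of its packets arrive in one window.

The algorithm has two parameters, $p\in(0,1]$ and $K$. We take $K=M+\lfloor2B/k\rfloor$ for $M$-stream inputs and $K=\infty$ otherwise. Put
\[
L=\lceil B/(36p)\rceil .
\]
Every frame holds a \emph{coin}. A coin is tossed once, when it is created, and shows heads with probability $p$, independently of all other coins. A frame is \emph{selected} if its coin shows heads. In each window the algorithm keeps a \emph{list} of the $K$ most valuable short frames seen so far. A frame that falls out of the list is \emph{withdrawn}, and a frame that is never withdrawn is \emph{regular}. If $K=\infty$, all frames are regular and Step 4 below has no effect.

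\medskip
\noindent\rule{\textwidth}{0.4mm}\\
\textbf{Sample-and-Bid} $SB(p,K)$\\[-2mm]
\rule{\textwidth}{0.1mm}\\
Let $q$ be the $i$th packet of frame $f$ within the current window $u$.
\begin{description}\itemsep0pt
\item[Step 1.] If $q$ is the first packet of $f$, set the \emph{credit} $\rho_u(f):=w(f)$. Give $f$ a spare coin if there is one, and a new coin otherwise.
\item[Step 2.] Attach to $q$ the \emph{bid} $\rho_u(f)/i$.
\item[Step 3.] If $f$ is not selected, reject $q$. Otherwise accept $q$ if there is room. If the buffer is full, drop a packet with the lowest bid among $q$ and the $B$ stored packets, and keep the others.
\item[Step 4.] If $q$ is the last packet of $f$ and $f$ is short, add $f$ to the list. If the list now has $K+1$ frames, withdraw a least valuable one: remove it from the list, preempt its packets, and make its coin spare.
\item[End of window $u$.] Let the \emph{price} $z_u$ be the $L$th largest bid of the packets of regular frames that arrived in window $u$, including the dropped ones. If there are fewer than $L$ such packets, let $z_u=0$. For every frame $f$ that has started, set
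\[
\rho_{u+1}(f):=\max\{0,\ \rho_u(f)-n_u(f)z_u\}.
\]
Empty the list and discard the spare coins.
\end{description}
\vspace{-3mm}\rule{\textwidth}{0.1mm}
\medskip

Ties, and the choice among spare coins, are resolved by fixed rules that ignore the outcomes of the tosses. A frame can be withdrawn only in the window that contains it, so $z_u$ can be computed online.

The lists, credits, bids and prices depend on $\sigma$ alone. So does the assignment of coins, numbered in order of creation, to frames. A coin changes hands only at a withdrawal. Hence, at any moment, frames that have started and have not been withdrawn hold distinct coins.

\subsection{Overview of the Analysis}\label{sec:overview}

Let $W$ be the total value of the regular frames. A set of frames has \emph{load} $\theta$ if at most $\theta B$ of its packets arrive in each window. We prove in Lemma~\ref{lem:main} that every set $S$ of regular frames with load $\theta$ satisfies
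\begin{equation}\label{eq:main}
\E[V_{SB(p,K)}(\sigma)]\ \ge\ p\,\big(w(S)-360\,\theta pW\big).
\end{equation}
We apply this inequality to two sets.

First, there is a set of regular frames with load $2$ and value at least $V_{OPT}(\sigma)$. By Lemma~\ref{lem:basic}(b), the frames completed by $OPT$ have load $2$, which suffices if $K=\infty$. Otherwise, observe that $OPT$ completes at most $\lfloor2B/k\rfloor\le K$ short frames of each window. Replace them by equally many of the most valuable frames in the final list of that window. The number of packets in each window is unchanged, and the value does not decrease. Thus
\begin{equation}\label{eq:opt}
\E[V_{SB(p,K)}(\sigma)]\ \ge\ p\,V_{OPT}(\sigma)-720p^2W .
\end{equation}
For $K=\infty$ and $p=\alpha/1440$, this already gives the quadratic law.

\begin{THM}\label{thm:quad}
Let $B\ge2k$ and $\alpha\in(0,1]$. On every input in which $OPT$ obtains at least an $\alpha$ fraction of the total value, $SB(\alpha/1440,\infty)$ has expected gain at least $\alpha V_{OPT}(\sigma)/2880$.
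\end{THM}

Second, the set of all regular frames has load $\nu$, where $\nu=N$ for $N$-bounded inputs and $\nu=3kM/B+2$ for $M$-stream inputs. The first case is clear. In the second case, a frame that has a packet in window $u$ and is not short is open at the beginning or at the end of $u$. So at most $2M+K\le3M+2B/k$ regular frames have packets in $u$. With $p_2=1/(720\nu)$, inequality (\ref{eq:main}) gives
\begin{equation}\label{eq:all}
\E[V_{SB(p_2,K)}(\sigma)]\ \ge\ \frac{W}{1440\,\nu}.
\end{equation}

Now let $p_1=1/(720\sqrt{2\nu})$, so that $720p_1^2=1/(1440\nu)$. Run $SB(p_1,K)$ or $SB(p_2,K)$, each with probability $1/2$. The value $W$ does not depend on $p$, and it cancels in the average of (\ref{eq:opt}) and (\ref{eq:all}). The expected gain is therefore at least $p_1V_{OPT}(\sigma)/2$, and $2/p_1<2037\sqrt\nu$. We obtain the main theorem.

\begin{THM}\label{thm:rand}
Let $B\ge2k$. There is a randomized $2037\sqrt N$-competitive algorithm for $N$-bounded inputs, and a randomized $2037\sqrt{3kM/B+2}$-competitive algorithm for $M$-stream inputs.
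\end{THM}

The only fact about $OPT$ used above is that its frames have load $2$. This remains true if $OPT$ has an unbounded buffer but must send each packet within $B$ steps of its arrival. By Lemma~\ref{lem:basic}(a), $SB$ meets such deadlines. Taking $B=d$ therefore gives the bound claimed for the model of~\cite{MS}.

\subsection{Analysis of $SB$}\label{sec:analysis}

We begin by bounding the prices.

\begin{LMA}\label{lem:price}
$\sum_uz_u\le36pW/B$.
\end{LMA}
\begin{proof}
Suppose that $z_u>0$. If a regular frame $g$ has $j\ge1$ packets in window $u$ with bids at least $z_u$, then $\rho_u(g)\ge jz_u$ and $n_u(g)\ge j$. So its credit falls by at least $jz_u$. There are at least $L$ such packets in all, and hence the regular frames lose at least $Lz_u$ credit in window $u$. They receive $W$ credit in total, which gives $L\sum_uz_u\le W$.
\end{proof}

The next lemma shows that withdrawn frames do little harm, however many of them there are. Fix a window $u$ and a number $b>0$. For a frame $g$, let $m(g)$ be the number of its packets that arrive in windows $u-1,u,u+1$ and have bids at least $b$. For a coin $\xi$, let $Y_\xi$ be the maximum of $m(g)$ over all frames $g$ that ever hold $\xi$.

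\begin{LMA}\label{lem:coins}
For $a\in\{1,2\}$, we have $\sum_\xi Y_\xi^a\le3\sum_{g\ \mathrm{regular}}m(g)^a$.
\end{LMA}
\begin{proof}
Each coin has at most one regular holder. It suffices to show that the coins whose maximum is attained by a withdrawn frame contribute at most $2\sum_{g\ \mathrm{regular}}m(g)^a$. Frames withdrawn outside the three windows have $m(g)=0$. Consider a window $v\in\{u-1,u,u+1\}$ in which some frame is withdrawn. Then $\sigma$ is an $M$-stream input, and the final list $\Lambda_v$ of $v$ consists of $K$ regular frames.

The smallest value in a full list never decreases. So each frame withdrawn in $v$ is at most as valuable as each frame of $\Lambda_v$. A short frame $g$ has the bids $w(g)/1,\dots,w(g)/k$, so among the short frames of $v$, $m(g)$ is a nondecreasing function of $w(g)$. Hence every frame withdrawn in $v$ has $m(g)\le\mu_v$, where $\mu_v=\min_{g\in\Lambda_v}m(g)$.

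Spare coins are discarded between windows, so the frames withdrawn in $v$ hold coins created in $v$. When a coin is created in $v$, no coin is spare. Every coin created earlier in $v$ is then held by a frame that started in $v$ and has not been withdrawn. Such a frame is open or in the list. There are at most $M-1$ open frames besides the new one, so at most $M+K\le2K$ coins are created in $v$. Their contribution is at most $2K\mu_v^a\le2\sum_{g\in\Lambda_v}m(g)^a$. The three lists are disjoint, and the lemma follows.
\end{proof}

We can now bound the risk that a frame runs in one window. With $z_{-1}=0$ and $n_{-1}(g)=0$, define
\[
Z_u=z_{u-1}+z_u+z_{u+1},\qquad
Q_u=\sum_{g\ \mathrm{regular}}w(g)\big(n_{u-1}(g)+n_u(g)+n_{u+1}(g)\big).
\]
Let $D_{f,u}$ be the event that some packet of $f$ arriving in window $u$ is eventually dropped.

\begin{LMA}\label{lem:risk}
If $f$ is regular and $n_u(f)\ge1$, then
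\[
\rho_u(f)\,\Pr[D_{f,u}\mid f\text{ is selected}]\ \le\ n_u(f)\Big(Z_u+\frac{144\,pQ_u}{B^2}\Big).
\]
\end{LMA}
\begin{proof}
Let $b=\rho_u(f)/n_u(f)$, the lowest bid of $f$ in window $u$. The claim is trivial if $b\le Z_u$. Assume that $b>Z_u$, and define $m(g)$ and $Y_\xi$ with this $b$.

In each of the three windows, fewer than $L$ packets of regular frames have bids at least $b$. Also, a frame $g$ has at most $w(g)/b$ such packets in any one window. Therefore
\begin{equation}\label{eq:moments}
\sum_{g\ \mathrm{regular}}m(g)\le3(L-1)\le\frac{B}{12p},\qquad
\sum_{g\ \mathrm{regular}}m(g)^2\le\sum_{g\ \mathrm{regular}}\frac{3w(g)}{b}\,m(g)\le\frac{3Q_u}{b}.
\end{equation}
Let $X$ be the sum of $Y_\xi$ over the coins $\xi$ that show heads, excluding the coin of $f$. Then $X$ is independent of whether $f$ is selected. By Lemma~\ref{lem:coins} and (\ref{eq:moments}),
\[
\E[X]\le B/4,\qquad \mathrm{Var}[X]\le p\sum_\xi Y_\xi^2\le 9pQ_u/b .
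\]

Suppose that $f$ is selected and $D_{f,u}$ occurs. Since $f$ is regular, its packet is dropped in Step 3 because the buffer is full. At that moment $B+1$ packets compete, and all have bids at least $b$. By Lemma~\ref{lem:basic}(a), they all arrived within the last $B$ phases. One of them arrived in window $u$, so all arrived in windows $u-1,u,u+1$. At most $k\le B/2$ of them belong to $f$. The others belong to selected frames that have not been withdrawn so far. These frames hold distinct coins, all different from the coin of $f$. Consequently $X>B/2$.

By Chebyshev's inequality, this has probability at most $16\,\mathrm{Var}[X]/B^2\le144pQ_u/(bB^2)$. Multiplying by $\rho_u(f)=n_u(f)b$ finishes the proof.
\end{proof}

It remains to add up these risks.

\begin{LMA}\label{lem:main}
Inequality (\ref{eq:main}) holds for every set $S$ of regular frames with load $\theta$.
\end{LMA}
\begin{proof}
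Let $f\in S$, and let $\pi(f)$ be the probability that $f$ is not completed, given that it is selected. If $f$ is not completed, then $D_{f,u}$ occurs for some $u$ with $n_u(f)\ge1$. For every such $u$, the credit update gives $w(f)\le\rho_u(f)+\sum_vn_v(f)z_v$. Hence, by Lemma~\ref{lem:risk},
\begin{align*}
w(f)\pi(f)&\le\sum_vn_v(f)z_v+\sum_{u:\,n_u(f)\ge1}\rho_u(f)\Pr[D_{f,u}\mid f\text{ is selected}]\\
&\le\sum_un_u(f)\Big(z_u+Z_u+\frac{144pQ_u}{B^2}\Big).
\end{align*}
We sum over $f\in S$ and use $\sum_{f\in S}n_u(f)\le\theta B$. Since $\sum_uZ_u\le3\sum_uz_u$ and $\sum_uQ_u\le3kW$, Lemma~\ref{lem:price} yields
\[
\sum_{f\in S}w(f)\pi(f)\le\theta B\Big(\frac{144pW}{B}+\frac{432pkW}{B^2}\Big)\le360\,\theta pW .
\]
Finally, $\E[V_{SB(p,K)}(\sigma)]\ge\sum_{f\in S}p\,w(f)(1-\pi(f))$.
\end{proof}

\subsection{Online Set Packing}

In online set packing~\cite{EHM} there are weighted sets of size at most $k$, and the elements arrive one by one. An element $u$ announces its capacity $c_u$ and the family $C(u)$ of sets that contain it, with their weights. It must be assigned immediately to at most $c_u$ of these sets. A set pays its weight if it receives all of its elements. The instance has \emph{overload} at most $\nu\ge1$ if $|C(u)|\le\nu c_u$ for all $u$.

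\begin{THM}\label{thm:osp}
For instances with overload at most $\nu$ and capacities at least $c\ge1$, there is a randomized $12e\,k^{1/c}\sqrt\nu$-competitive algorithm.
\end{THM}
\begin{proof}
Put $\kappa=k^{1/c}$ and let $W$ be the total weight. Select each set independently with probability $p$, and give every set a credit equal to its weight. Assign $u$ to the $c_u$ selected sets of $C(u)$ with the highest credits, or to all of them if there are fewer. Let $L_u=\lceil c_u/(ep\kappa)\rceil$. Let $z_u$ be the $L_u$th largest credit in $C(u)$, or $0$ if $|C(u)|<L_u$. Then reduce the credit of every set in $C(u)$, selected or not, by $z_u$, stopping at $0$. As in Lemma~\ref{lem:price}, $\sum_uL_uz_u\le W$. Thus $\sum_uc_uz_u\le ep\kappa W$.

Suppose that $f\in C(u)$ has credit $b>z_u$ when $u$ arrives. The number $n$ of other sets in $C(u)$ with credit at least $b$ satisfies $n<c_u/(ep\kappa)$ and $n\le w(C(u))/b$. Given that $f$ is selected, it misses $u$ with probability at most
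\[
\binom{n}{c_u}p^{c_u}\le\Big(\frac{enp}{c_u}\Big)^{c_u}\le\frac{enp}{c_u}\,\kappa^{1-c}\le\frac{ep\kappa\,w(C(u))}{b\,k\,c_u}.
\]
So for any credit $b$, the product of $b$ and this probability is at most $z_u+ep\kappa\,w(C(u))/(kc_u)$.

Let $S$ be a family with at most $\theta c_u$ members in each $C(u)$. We sum as in Lemma~\ref{lem:main} and use $\sum_uw(C(u))\le kW$. The expected gain is at least
\[
p\Big(w(S)-\theta\sum_u\Big(2c_uz_u+\frac{ep\kappa\,w(C(u))}{k}\Big)\Big)\ \ge\ p\,\big(w(S)-a\theta pW\big),\qquad a=3e\kappa .
\]
For $p=1/(2a\nu)$, take all sets and $\theta=\nu$ to get $W/(4a\nu)$. For $p=1/(2a\sqrt\nu)$, take an optimal solution and $\theta=1$ to get $V_{OPT}/(2a\sqrt\nu)-W/(4a\nu)$. A fair choice between the two values of $p$ gains at least $V_{OPT}/(4a\sqrt\nu)$.
\end{proof}

\section{Upper Bound for Deterministic Algorithms}

In this section $\sigma$ is an $M$-stream input and $B\ge3k$.

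\subsection{Algorithm}

Windows now consist of $H=\lfloor B/2\rfloor$ phases. Define
\[
D=H+1-k\ge\frac B6,\qquad n=2M+\frac{2B}{k},\qquad x=\sqrt{\frac{n}{kD}},\qquad\beta=1+x+x^2 .
\]
The \emph{key} of a frame $f$ during a window is $w(f)\beta^j$, where $j$ is the number of its packets that arrived before the window. Frames with larger keys have higher \emph{rank}, and ties go to the frame that started first. The order of two frames thus does not change within a window. For unit values it does not depend on $\beta$. A frame is \emph{live} until the algorithm \emph{abandons} it.

\medskip
\noindent\rule{\textwidth}{0.4mm}\\
\textbf{Progress-First} $PF$\\[-2mm]
\rule{\textwidth}{0.1mm}\\
Let $q$ be an arriving packet of frame $f$.
\begin{description}\itemsep0pt
\item[Step 1.] Count the packets of live frames that have arrived in the current window, including $q$ if $f$ is live, and including those already transmitted.
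\item[Step 2.] If the count is $H+1$, abandon the lowest-ranked live frame that has a packet in the current window, and preempt its packets.
\item[Step 3.] Accept $q$ if $f$ is live, and reject it otherwise.
\end{description}
\vspace{-3mm}\rule{\textwidth}{0.1mm}
\medskip

After Step 2 the count is at most $H$. By induction, the buffer at the end of a window contains only packets of that window, and at most $H$ of them. Indeed, these packets are at the front and leave during the next $H$ phases. So at most $2H\le B$ packets are ever stored, and $PF$ is feasible. A frame that is closed and live at the end of a window is never abandoned later, and hence is completed.

\subsection{Analysis of $PF$}

Put $h=D(\beta-1)$ and $\gamma=h/(h+1)$. For a finite set $T$ of frames with keys $a_0\ge a_1\ge\cdots$, define
\[
\Phi(T)=\sum_ia_i\gamma^i .
\]
By the rearrangement inequality, any other assignment of distinct nonnegative integer positions to the frames gives a sum that is at most $\Phi(T)$. This has two consequences. Inserting a frame with key $a$ raises $\Phi$ by at least $a\gamma^n$, provided that the resulting set has at most $n$ frames: put it last. Deleting a frame with key $a$ lowers $\Phi$ by at most $a$: leave the others in their positions.

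Let $\Phi_u$ be the potential of the frames that are live and open at the beginning of window $u$. Let $O_u$ be the set of frames that start in window $u$ and are completed by $OPT$. Let $C_u$ be the set of frames that close in window $u$ and are live at its end.

\begin{LMA}\label{lem:pot}
$\Phi_{u+1}-\Phi_u\ \ge\ \gamma^nw(O_u)-\beta^kw(C_u)$.
\end{LMA}
\begin{proof}
We change the set of frames in three stages.

First, insert the frames of $O_u$ and the frames that start in window $u$ and are live at its end. Call the resulting set $T$. It contains at most $M$ old frames and at most $M$ new frames that are open at the end of the window. Each of its other frames has all $k$ packets in the window. At most $(H+B)/k$ of those are in $O_u$, by Lemma~\ref{lem:basic}(b), and at most $H/k$ are live at the end. Thus $|T|\le n$, and the potential rises by at least $\gamma^nw(O_u)$.

Second, delete the frames abandoned in window $u$, and update the keys of the others to their values for window $u+1$. We claim that the potential does not fall. This is clear if no frame of $T$ is abandoned. Otherwise, number the frames of $T$ from $0$ by decreasing rank. Let $i$ be the first position of an abandoned frame, and let $a$ be its key. The terms of the abandoned frames add up to at most
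\[
a\gamma^i/(1-\gamma)=a\gamma^{i-1}h .
\]
Consider the highest-ranked frame $g$ that is abandoned in this window, whether or not it is in $T$. When $g$ was abandoned, the other live frames had at least $H+1-k=D$ packets in the window. The owners of these packets are ranked above $g$, so they stay live throughout the window. They therefore belong to $T$, have positions at most $i-1$, and have keys at least $a$. The key of an owner with $j$ packets in the window is multiplied by $\beta^j\ge1+j(\beta-1)$. If all positions are kept, the terms of the owners thus grow by at least $a\gamma^{i-1}(\beta-1)D=a\gamma^{i-1}h$ in total. This proves the claim.

Third, delete the frames of $C_u$. Each such frame $f$ now has key $\beta^kw(f)$, so the potential falls by at most $\beta^kw(C_u)$. What remains is the set that defines $\Phi_{u+1}$.
\end{proof}

\begin{THM}\label{thm:det}
For $M$-stream inputs and $B\ge3k$, the competitive ratio of $PF$ is at most $e^{11(1+\sqrt{kM/B})}$. If $M\ge4kB$, it is also at most $(41M/(kB))^k$.
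\end{THM}
\begin{proof}
The potential is zero before and after the input. Summing Lemma~\ref{lem:pot} over all windows bounds the ratio by $\beta^k\gamma^{-n}$. Since $n=kDx^2$ and $h=D(x+x^2)$,
\[
\beta^k\gamma^{-n}\le\beta^ke^{n/h}=(1+x+x^2)^k\,e^{kx/(1+x)} .
\]
Let $y=\sqrt{M/(kB)}$. From $D\ge B/6$ we get $x^2\le12y^2+12/k^2$. As $1+x+x^2\le e^{2x}$, the ratio is at most $e^{3kx}$, and $3kx\le3\sqrt{12}\,(ky+1)\le11(\sqrt{kM/B}+1)$. If $y\ge2$, then $x^2\le12.75y^2$ and $1+x+x^2\le15y^2$. The ratio is then at most $(15ey^2)^k\le(41y^2)^k$.
\end{proof}

\section{Lower Bound for Deterministic Algorithms}

\begin{THM}\label{thm:detlb}
Let $B\ge k\ge2$. On $M$-stream inputs, the competitive ratio of every deterministic algorithm is at least $(M/(kB))^{k-1}$ if $M\ge4kB$, and at least $\frac14\,2^{\frac12\sqrt{kM/B}}$ otherwise.
\end{THM}
\begin{proof}
Fix an algorithm $ALG$ and positive integers $r,\ell,d$ with $r\ell\le k$ and $d\ge2$. Put $s=\lfloor B/r\rfloor\ge1$. In a \emph{collision} of a set of frames, each of them delivers its next $r$ packets, all in one phase. At most $s$ of these frames are valid for $ALG$ just after that arrival subphase, and we call them the \emph{survivors}. To \emph{finish} a set of frames is to deliver their remaining packets at the rate of one per phase, which frees their streams.

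We define a procedure $P_j$ that returns at most $s$ frames, each of which has delivered $jr$ packets. All the other frames that it starts are finished and invalid for $ALG$.
\begin{itemize}
\item $P_1$ starts $2s$ frames on free streams and lets them collide. It \emph{marks} $s$ frames that did not survive, waits for $B$ phases, and finishes all frames that did not survive. It returns the survivors.
\item For $j\ge2$, $P_j$ calls $P_{j-1}$ $d$ times in succession and lets all the returned frames collide. It finishes those that did not survive and returns the survivors.
\end{itemize}
The input consists of one call of $P_\ell$, after which the returned frames are finished.

$ALG$ completes at most $s$ frames. An offline algorithm can complete all $d^{\ell-1}s$ marked frames by accepting only their packets. Indeed, in each call of $P_1$ it stores $sr\le B$ packets, empties its buffer while the input waits, and then receives at most one packet per phase. So the ratio is at least $d^{\ell-1}$.

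The procedure $P_1$ occupies $2s$ streams. The procedure $P_j$ occupies at most $(d-1)s$ streams more than $P_{j-1}$, namely those of the frames returned by its earlier calls. The construction is therefore possible whenever
\begin{equation}\label{eq:streams}
\big(2+(\ell-1)(d-1)\big)s\le M .
\end{equation}

Let $y=\sqrt{M/(kB)}$. If $y\ge2$, take $r=1$, $\ell=k$ and $d=\lfloor y^2\rfloor+1$. The left side of (\ref{eq:streams}) is at most $ky^2B=M$, and the ratio is at least $y^{2(k-1)}$.

If $y<2$, take $\ell=\lfloor ky/2\rfloor<k$. For $\ell\le1$ the claimed bound is below $1$, so assume $\ell\ge2$. Take $d=2$ and $r=\lfloor k/\ell\rfloor\ge k/(2\ell)$. The left side of (\ref{eq:streams}) is $(\ell+1)s\le4\ell^2B/k\le M$. The ratio is at least $2^{\ell-1}\ge2^{ky/2-2}$, and $ky=\sqrt{kM/B}$.
\end{proof}

\section{Lower Bound for Randomized Algorithms}

One construction matches both bounds of Theorem~\ref{thm:rand}. In the next theorem, either $N$ or $M$ may be infinite.

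\begin{THM}\label{thm:randlb}
Let $B\ge k\ge2$. On $N$-bounded $M$-stream inputs, the competitive ratio of every randomized algorithm is at least $\frac1{16}\sqrt{\min\{N,kM/B\}}$.
\end{THM}
\begin{proof}
Let $r=\lfloor k/2\rfloor\ge k/3$ and $s=\lceil B/r\rceil\le4B/k$. Put $g=\lfloor\sqrt{\min\{N,kM/(4B)\}}\rfloor$. If $g\le1$, the claimed bound is below $1$, so assume $g\ge2$. There are $g$ groups of $n=gs$ frames. Each frame has a stream of its own, which is possible because $g^2s\le M$. One group, chosen uniformly at random, is \emph{good}. The input has three stages.
\begin{enumerate}
\item For $nr$ phases, every group delivers one packet per phase, so that each frame delivers its first $r$ packets. This stage does not depend on which group is good.
\item The remaining packets of the good group arrive at the rate of one per phase.
\item The remaining packets of the other groups arrive at the rate of $g^2\le N$ per phase.
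\end{enumerate}
The good group never delivers more than one packet in a phase, so $V_{OPT}(\sigma)\ge gs$.

Consider an online algorithm. By Lemma~\ref{lem:basic}(b), at most $n+B/r\le n+s$ frames are valid after Stage 1. The set of these frames is independent of the choice of the good group. So the expected number of good frames completed is at most $(n+s)/g\le2s$.

Stage 3 has $(k-r)(g-1)gs$ packets and lasts at most $(k-r)s$ phases. By Lemma~\ref{lem:basic}(b) again, at most $s+B/(k-r)\le2s$ frames of the other groups are completed. Hence, for some fixed choice of the good group, the expected gain is at most $4s$. The ratio is at least $g/4\ge\frac1{16}\sqrt{\min\{N,kM/B\}}$.
\end{proof}

In this instance, $OPT$ obtains at least a $1/g$ fraction of the $g^2s$ frames, and the online algorithm at most a $4/g^2$ fraction. So Theorem~\ref{thm:quad} is tight up to a constant factor.

The same idea gives a lower bound of $\Omega(\sqrt\nu)$ for online set packing, for any capacity $c$ and any $k\ge2$. Let $g=\lfloor\sqrt\nu\rfloor\ge2$. Present $g$ elements of capacity $c$, each contained in its own $gc$ sets of unit weight. For each of these elements, declare a uniformly random subfamily of $c$ of its sets good. Then present one element of capacity $c$ that lies in all sets that are not good, and give each good set a private second element. The optimum is at least $gc$. An online algorithm completes at most $c$ good sets in expectation, and at most $c$ others. Thus Theorem~\ref{thm:osp} is tight when $c\ge\log_2k$.

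Finally, we show that the square-root law fails for small buffers.

\begin{THM}\label{thm:small}
If $k\ge2B+1$, the competitive ratio of every randomized algorithm is at least $N$ on $N$-bounded inputs with $N\ge2$, and at least $M$ on $M$-stream inputs.
\end{THM}
\begin{proof}
For the first claim, take $N$ groups of $n$ frames, and run Stages 1 and 2 above with $r=1$. Then let each frame outside the good group, in turn, deliver its other $k-1$ packets at the rate of two per phase. No such frame can be completed, by Lemma~\ref{lem:basic}(b), since $\lceil(k-1)/2\rceil+B-1<k-1$. The expected online gain is at most $(n+B)/N$, while $OPT$ gains $n$. Let $n\to\infty$.

For the second claim, let each of $M$ frames deliver $B$ packets in phase $0$. At most one of them stays valid. A uniformly random frame then delivers its remaining packets at the rate of one per phase. Afterwards, each other frame delivers its remaining $k-B>B$ packets in a single phase. The expected online gain is at most $1/M$, while $OPT$ gains $1$.
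\end{proof}

\end{document}
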